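# Moment varieties at variance zero: a short proof of nondefectivity, and identifiability from 3k moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriksson, Ranestad, Seccia and Yu proved that the moment varieties of the gamma and inverse Gaussian distributions are nondefective. We give a half-page proof. At variance zero, the Jacobian of the moment map of a mixture is a confluent Vandermonde matrix, so it has maximal rank. A Hessian computation at the same point shows that a general $k$-mixture is determined by its first $3k$ moments. This improves the known bound $3k+2$ to the conjectured value, which we show is optimal. The proofs also cover Gaussian mixtures.

## 1. Statements and background

We parametrize each family by its mean $x$ and variance $v$. The moments are $m_0=1$, $m_1=x$ and, for $r\ge2$,

$$
m_r=\begin{cases}
\bigl(x+(r-1)v/x\bigr)\,m_{r-1} & \text{(gamma)},\\[2pt]
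(2r-3)(v/x)\,m_{r-1}+x^2m_{r-2} & \text{(inverse Gaussian)},\\[2pt]
x\,m_{r-1}+(r-1)\,v\,m_{r-2} & \text{(Gaussian)}.
\end{cases}\tag{1}
$$

These are the usual formulas after a substitution. For the gamma distribution with shape $\alpha$ and scale $\theta$, put $(x,v)=(\alpha\theta,\alpha\theta^2)$. For the inverse Gaussian with parameters $\mu,\lambda$, put $(x,v)=(\mu,\mu^3/\lambda)$. Both substitutions are automorphisms of $(\mathbb C^*)^2$, so they affect neither the moment varieties nor identifiability. In all three cases $m_2=x^2+v$.

Each $m_r$ is a regular function on $U=\mathbb C^*\times\mathbb C$, including along $v=0$. Fix $d\ge 2$ and write $m=(m_0,\dots,m_d)\colon U\to\mathbb C^{d+1}$. The *moment variety* $\mathcal M_d\subseteq\mathbb P^d$ is the Zariski closure of the image of $U$. The moment map of $k$-mixtures is

$$
\Phi\colon Z=\mathbb C^k\times U^k\longrightarrow\mathbb C^{d+1},\qquad \Phi(w,p)=\sum_{i=1}^k w_i\,m(p_i).
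$$

The Zariski closure $S$ of its image is the affine cone over the secant variety $\operatorname{Sec}_k(\mathcal M_d)$.

"General" will mean "in some nonempty Zariski open set". We say that $k$-mixtures are *algebraically identifiable* from the first $d$ moments if the general fibre of $\Phi\colon Z\to S$ is finite. They are *rationally identifiable* if this fibre is a single point up to permuting the $k$ components. Since $\Phi$ is linear in $w$ and its zeroth coordinate is $\sum w_i$, imposing $\sum w_i=1$ changes neither notion.

**Theorem 1.** *For each family in (1), all $d\ge2$ and all $k\ge1$,*

$$\dim\operatorname{Sec}_k(\mathcal M_d)=\min\{3k-1,\,d\}.$$

*In particular, $k$-mixtures are algebraically identifiable from the first $3k-1$ moments.*

**Theorem 2.** *For each family in (1), all $k\ge1$ and all $d\ge 3k$, $k$-mixtures are rationally identifiable from the first $d$ moments. A general point of $\operatorname{Sec}_k(\mathcal M_d)$ lies on a unique $k$-secant plane.*

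**Proposition 3.** *For each family in (1) and all $k\ge2$, $k$-mixtures are not rationally identifiable from the first $3k-1$ moments.*

### Previous results

Theorem 1 is due to Améndola, Ranestad and Sturmfels [ARS] for the Gaussian family. For the gamma and inverse Gaussian families it was conjectured in [HSY], and it is the main theorem of Henriksson, Ranestad, Seccia and Yu [HRSY, Theorem 1.1]. These are the only proofs I know of. Both use Terracini's classification of defective surfaces and intersection theory on blow-ups of the plane. The proof in [HRSY] also needs the singular loci of $\mathcal M_d$, a separate resolution and case analysis for each family, and computer verification for $d\le8$.

The best previous bound I know for rational identifiability, for general $k$, is $3k+2$. It is due to Lindberg, Améndola and Rodriguez [LAR] for Gaussians, and to [HRSY, Theorem 1.2] for the other two families. Both use a criterion of Massarenti and Mella [MM]. The conjecture that $3k$ moments suffice for all three families is recorded as open in [HRSY], which attributes it to [LAR, HSY].

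### What is new

The proof of Theorem 1 in Section 2 is new. It treats all three families and all $k,d$ at once, using only a first-order expansion and linear algebra. Theorem 2 proves the $3k$ conjecture, and so contains [HRSY, Theorem 1.2]. Proposition 3 shows that the bound is exact for every $k\ge2$. Sections 3 and 4 are not needed for Theorem 1, and none of the proofs relies on a theorem from the papers cited.

Several ingredients are known. Zero variance gives the Veronese variety, as noted for Gaussians in [AFS]. Hermite interpolation underlies confluent Prony systems, local Dirac mixtures and secants of tangent developables [BY, GW, T]. Section 3 follows the weak defectivity method of Chiantini and Ciliberto [CC], with a Hessian test as in [COV]. We prove directly the part of that method we need.

## 2. Proof of Theorem 1

For all three families,

$$
m_r(x,v)\equiv x^r+\binom r2x^{r-2}\,v \pmod{v^2}.\tag{2}
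$$

This is clear for $r=0,1$. It follows for all $r$ by induction from (1), because

$$\binom r2=\binom{r-1}2+(r-1)=\binom{r-2}2+(2r-3).$$

Identify a linear form $\ell(y)=\sum_{r=0}^d a_ry_r$ on $\mathbb C^{d+1}$ with the polynomial $P(t)=\sum_{r=0}^d a_rt^r$. Then (2) says

$$
\ell\bigl(m(x,v)\bigr)\equiv P(x)+\frac v2\,P''(x)\pmod{v^2}.\tag{3}
$$

When all $w_i\neq0$, the image of the differential of $\Phi$ at $(w,p)$ is

$$
T(p)=\operatorname{span}\{\,m(p_i),\ \partial_xm(p_i),\ \partial_vm(p_i)\ :\ 1\le i\le k\,\}.
$$

Choose distinct nonzero numbers $x_1,\dots,x_k$, and let $p^0=\bigl((x_1,0),\dots,(x_k,0)\bigr)\in U^k$. By (3), $\ell$ vanishes on $T(p^0)$ if and only if

$$P(x_i)=P'(x_i)=P''(x_i)=0\qquad(1\le i\le k),$$

that is, if and only if $\prod_i(t-x_i)^3$ divides $P$. Such polynomials of degree at most $d$ form a space of dimension $\max\{0,d+1-3k\}$. Hence

$$\dim T(p^0)=\min\{3k,d+1\}.$$

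The dimension of $S$ is the maximal rank of the differential of $\Phi$, so $\dim S\ge\min\{3k,d+1\}$. The reverse inequality holds because $\dim Z=3k$ and $S\subseteq\mathbb C^{d+1}$. Therefore $\dim\operatorname{Sec}_k(\mathcal M_d)=\dim S-1=\min\{3k-1,d\}$. For $d\ge 3k-1$ we have $\dim S=\dim Z$, so the general fibre is finite. ∎

## 3. Proof of Theorem 2

Adding moments only shrinks the fibres of $\Phi$, so it suffices to prove rational identifiability for $d=3k$. Then $S$ is a hypersurface by Theorem 1. We will recover the space

$$L(p)=\operatorname{span}\{m(p_1),\dots,m(p_k)\}$$

from the local geometry of $S$ at $\Phi(w,p)$, and then recover the $p_i$ from $L(p)$.

**Lemma.** *Let $d=3k$. A general $p\in U^k$ has the following properties.*

- **(a)** *$\dim T(p)=3k$.*
- **(b)** *If $\ell$ is a linear form with kernel $T(p)$, then the $2\times2$ Hessian matrix of $\ell\circ m$ is invertible at each $p_i$.*
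- **(c)** *$m^{-1}(L(p))=\{p_1,\dots,p_k\}$.*

*Proof.* Property (a) holds on a Zariski open set, which contains $p^0$ by Section 2. On this set $\ell$ is unique up to a scalar. We may take its coefficients to be the signed maximal minors of the matrix formed by the $3k$ vectors spanning $T(p)$. These are regular functions of $p$, so (b) is also an open condition.

At $p^0$ the form $\ell$ corresponds, up to a scalar, to $P=\prod_i(t-x_i)^3$. By (3), and since $P''(x_i)=0$, the Hessian of $\ell\circ m$ at $(x_i,0)$ is

$$
\begin{pmatrix}0&\tfrac12P'''(x_i)\\[2pt] \tfrac12P'''(x_i)&*\end{pmatrix}.
$$

This is invertible because $x_i$ is a root of multiplicity exactly three. So (a) and (b) hold for general $p$.

Property (c) is a case of the classical trisecant lemma, and here it follows from a dimension count. Suppose $p$ satisfies (a) but not (c). Then

$$m(\xi)=\sum_{i\in I}c_i\,m(p_i)$$

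for some $\xi\in U\setminus\{p_1,\dots,p_k\}$, some $I\subseteq\{1,\dots,k\}$ and some nonzero $c_i$. Since $m_0=1$ and $(m_1,m_2)=(x,x^2+v)$ determines $(x,v)$, we have $|I|\ge2$.

Consider the map $(c_i,p_i)_{i\in I}\mapsto\sum_{i\in I}c_im(p_i)$ on the Zariski open set where its differential is injective. By (a), our tuple lies in this set. The map has finite fibres there, so the preimage of the surface $\overline{m(U)}\subseteq\mathbb C^{d+1}$ has dimension at most $2$. Thus $(p_i)_{i\in I}$ lies in a fixed closed subset of $U^I$ of dimension at most $2<2|I|$. A general $p$ avoids these finitely many conditions, one for each $I$. ∎

*Proof of Theorem 2.* Let $\Omega\subseteq Z$ be a nonempty Zariski open set on which (a), (b) and (c) hold and all $w_i\ne0$. We have $\dim(Z\setminus\Omega)<3k=\dim S$. So a general point $y\in S$ is a smooth point of $S$, and its fibre $\Phi^{-1}(y)$ is nonempty and lies entirely in $\Omega$.

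Fix such a $y$, and a linear form $\ell$ whose kernel is the tangent space $T_yS$. The function $\ell|_S$ has a critical point at $y$. Its Hessian at $y$ is therefore a bilinear form on $T_yS$ that does not depend on the choice of local coordinates. Let $K\subseteq T_yS\subseteq\mathbb C^{d+1}$ be the kernel of this form. We claim that

$$
K=L(p)\qquad\text{for every }(w,p)\in\Phi^{-1}(y).\tag{4}
$$

By (a), the differential of $\Phi$ at $(w,p)$ is an isomorphism onto $T(p)=T_yS$. So $\Phi$ provides local holomorphic coordinates on $S$ near $y$. In these coordinates $\ell|_S$ is the function $\sum_i w_if(p_i)$, where $f=\ell\circ m$. Since $\ell$ vanishes on $T(p)$, the gradient of $f$ vanishes at each $p_i$. The Hessian at $(w,p)$ is therefore the block diagonal matrix

$$
\operatorname{diag}\bigl(0_{k\times k},\ w_1\operatorname{Hess}f(p_1),\ \dots,\ w_k\operatorname{Hess}f(p_k)\bigr).
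$$

By (b), its kernel is spanned by the directions $\partial/\partial w_i$. The differential of $\Phi$ sends these to the vectors $m(p_i)$. This proves (4).

By (4) and (c), every $(w,p)\in\Phi^{-1}(y)$ has the same set of components $\{p_1,\dots,p_k\}=m^{-1}(K)$. By (a), the vectors $m(p_i)$ are linearly independent, so $y$ also determines their weights. This proves rational identifiability for $d=3k$, and hence for all $d\ge3k$.

Finally, for any $d\ge3k$, the points of $\mathcal M_d$ outside the image of $U$ form a set of dimension at most $1$. The spans of $k$ points of $\mathcal M_d$, at least one of them in this set, sweep out a set of dimension at most $1+2(k-1)+(k-1)=3k-2$. They therefore miss a general point of $\operatorname{Sec}_k(\mathcal M_d)$, and such a point lies on a unique $k$-secant plane. ∎

**Remark.** Sections 2 and 3 use only that the $m_r$ are regular on $U$, satisfy (2), and begin with $1,\ x,\ x^2+v$. So Theorems 1 and 2 hold for every family with these properties. One further example is the log-normal family, where $m_r=x^r(1+v/x^2)^{\binom r2}$.

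## 4. Proof of Proposition 3

Let $k\ge2$ and $d=3k-1$. By (1), $m_r(tx,t^2v)=t^rm_r(x,v)$ for $t\neq0$. Put

$$q_r(u)=m_r(1,u),\qquad R(u)=q_{2k}(u)/q_k(u)^2 .$$

**Step 1: the rational function $R$ has degree at least $2$.**

In the gamma and inverse Gaussian cases, $q_r$ has degree $r-1$ and leading coefficient $b_1\cdots b_{r-1}$ for $r\geq1$, where $b_j=j$ and $b_j=2j-1$ respectively. So $R(u)\sim cu$ as $u\to\infty$, with

$$c=\frac{b_k\cdots b_{2k-1}}{b_1\cdots b_{k-1}}\ge b_kb_{2k-1}>k^2 .$$

If $R$ had degree $1$, it would be a linear polynomial of slope $c$. But (2) gives $R'(0)=\binom{2k}2-2\binom k2=k^2$.

In the Gaussian case, $t^{2k}q_{2k}(-t^{-2})=m_{2k}(t,-1)$ is the Hermite polynomial $\mathrm{He}_{2k}(t)$, which has $2k$ distinct nonzero roots. So $q_{2k}$ has $k$ distinct roots. Since $\deg q_k=\lfloor k/2\rfloor$, the function $R$ has at least $\lceil k/2\rceil$ zeros, which settles $k\ge3$. For $k=2$, $R=(1+6u+3u^2)/(1+u)^2$ has degree $2$.

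**Step 2: two mixtures with the same moments.**

Let $\zeta$ be a primitive $k$th root of unity. For $x\ne0$, let $z(x,u)\in Z$ be the point with

$$w_j=1/k,\qquad p_j=(\zeta^jx,\ \zeta^{2j}x^2u)\qquad(1\le j\le k).$$

The $r$th coordinate of $\Phi(z(x,u))$ is $x^rq_r(u)$ for $r\in\{0,k,2k\}$, and is zero for all other $r\le 3k-1$.

By Section 2, the differential of $\Phi$ is invertible at $z(1,0)$. It is therefore invertible at $z(1,u)$ for all $u$ outside a finite set $E$. By the scaling property it is invertible at $z(x,u)$ for all $x\neq0$ and $u\notin E$. Enlarge $E$ to contain the roots of $q_k$.

By Step 1 there are $u\ne u'$ outside $E$ with $R(u)=R(u')$. Choose $x,x'$ with $x^kq_k(u)=(x')^kq_k(u')=1$. Then $z=z(x,u)$ and $z'=z(x',u')$ have the same image under $\Phi$. They are not permutations of each other, since the ratio of variance to squared mean is $u$ for every component of $z$ and $u'$ for every component of $z'$.

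By the inverse function theorem at $z$ and $z'$, every point in a Euclidean neighbourhood of $\Phi(z)$ in $\mathbb C^{3k}$ has two preimages that are not permutations of each other. This neighbourhood is Zariski dense, so rational identifiability fails. ∎
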